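\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\begin{document}

\title[Recognising Graphic Connectivity Functions]{Recognising Graphic Connectivity Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em connectivity function} is a real-valued set function that is symmetric, submodular and zero on the empty set. Every graph has such a function on its edge set. Bowler and Jowett proved that polynomially many evaluations suffice to decide whether a given connectivity function arises in this way. We give a short, self-contained proof that does not involve recovering a graph from its edge adjacencies. Instead, a greedy procedure either finds all the values of the function or shows that it is not graphic.
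\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set. We call $\lambda:2^E\to\mathbb R$ a {\em connectivity function} if $\lambda(\emptyset)=0$ and all subsets $X$ and $Y$ of $E$ satisfy $\lambda(X)=\lambda(E-X)$ ({\em symmetry}) and $\lambda(X)+\lambda(Y)\geq\lambda(X\cup Y)+\lambda(X\cap Y)$ ({\em submodularity}).

When $E$ is the edge set of a graph, we obtain an example by counting the vertices that meet both $X$ and $E-X$. Functions of this form are called {\em graphic}. The purpose of this paper is to give a simpler proof of the following theorem of Bowler and Jowett \cite[Theorem 1.1]{BJ}; see also \cite{Thesis}.

\begin{Theorem}\label{main}
There is a polynomial $p$ such that, for every connectivity function $\lambda$ on an $n$-element set, at most $p(n)$ evaluations of $\lambda$ suffice to decide whether $\lambda$ is graphic.
\end{Theorem}

The corresponding result for matroids is due to Seymour \cite{Seymour}, who showed that polynomially many rank evaluations decide whether a matroid is graphic. The proof in \cite{BJ}, like Seymour's, has two stages. The first produces a candidate graph. The edge adjacencies are read off from $\lambda$, and the graph is then recovered from its line graph. Whitney's theorem \cite{Whitney} on recovery up to isomorphism is not enough here, as the edge labels matter. So this stage calls on a reconstruction method from \cite{Thesis}, and graphs such as $K_4-e$ and $K_4$ need separate attention. The second stage shows that $\lambda$ is the connectivity function of the candidate provided that the two functions agree on a small family of {\em controlled} sets.

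The proof given here dispenses with the first stage. We consider the change in $\lambda$ caused by adding a fixed element to a set. This change is a monotone function of the set, and we show that it can be found at a cost of $O(n)$ evaluations for each set that is minimal for its value. If $\lambda$ is graphic then there are only $O(n^2)$ such sets, and we can use this bound without knowing the graph. So after polynomially many evaluations we have either exceeded the bound or found the whole of $\lambda$. No outside results are used and there are no exceptional graphs. Loops, parallel edges and disconnected graphs need no extra argument.

Both ingredients have earlier sources. The procedure in Section~\ref{finding} adapts the standard method for identifying a monotone Boolean function from its minimal true and maximal false points; see Gainanov \cite{Gainanov} and Bioch and Ibaraki \cite{BI}. Lemmas~\ref{basic} and~\ref{controlled}, which we prove in full, are observations from the second stage in \cite{BJ}. What we add is that, used together, they make the reconstruction unnecessary.

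Section 2 sets up notation. Section 3 gives the greedy procedure, and Section 4 gives the count that completes the proof of Theorem~\ref{main}. The theorem bounds only the number of evaluations, and our proof uses exhaustive search between them. Section 5, which is not needed for the theorem, shows how to obtain polynomial running time as well. The separate lower bounds for matroids in \cite{BJ} are not considered here.

\section{Preliminaries}

Throughout, $\lambda$ is a connectivity function on a set $E$ of size $n$. We abbreviate $X\cup\{e\}$ and $X-\{e\}$ to $X\cup e$ and $X-e$. Graphs may have loops and parallel edges. Isolated vertices play no role, so we exclude them.

\begin{definition}
Let $G$ be a graph with edge set $E$, and write $V(X)$ for the set of ends of the edges in $X\subseteq E$. The {\em connectivity function of $G$} is
\[\gamma_G(X)=|V(X)|+|V(E-X)|-|V(E)|.\]
The {\em star} $S_v$ of a vertex $v$ is the set of edges having $v$ as an end.
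\end{definition}

\begin{definition}
For $e\in E$ and $X\subseteq E-e$, the {\em increment} of $\lambda$ is
\[\lambda_e(X)=\lambda(X\cup e)-\lambda(X).\]
\end{definition}

Since $\lambda(\emptyset)=0$ and every set can be built one element at a time, the functions $\lambda_e$ together determine $\lambda$.

\begin{Lemma}\label{basic}
Let $e\in E$, let $X\subseteq E-e$ and let $X'=(E-e)-X$. Then
\begin{enumerate}[$i)$]
\item $\lambda_e(Y)\geq\lambda_e(X)$ for all $Y\subseteq X$, and
\item $\lambda_e(X)+\lambda_e(X')=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first part is submodularity for the sets $X$ and $Y\cup e$. The second holds because symmetry gives $\lambda(X\cup e)=\lambda(X')$ and $\lambda(X'\cup e)=\lambda(X)$.
\end{proof}

\section{Finding the Increments of a Connectivity Function}\label{finding}

In this section we fix $e\in E$ and continue to write $X'$ for $(E-e)-X$. We do not assume that $\lambda$ is graphic.

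\begin{definition}
A set $Y\subseteq E-e$ is {\em $e$-critical} if $\lambda_e(Z)>\lambda_e(Y)$ for every proper subset $Z$ of $Y$.
\end{definition}

\begin{Lemma}\label{shrink}
Given $X\subseteq E-e$, at most $2n$ evaluations of $\lambda$ suffice to find $\lambda_e(X)$ and an $e$-critical set $Y\subseteq X$ with $\lambda_e(Y)=\lambda_e(X)$.
\end{Lemma}
\begin{proof}
Consider the elements of $X$ in turn, deleting each one if doing so leaves the value of $\lambda_e$ unchanged. Let $Y$ be what remains. This uses $|X|+1\leq n$ values of $\lambda_e$, each costing two evaluations of $\lambda$. If $Z\subsetneq Y$, choose $f\in Y-Z$ and let $W$ be the current set at the moment $f$ was considered. Then $Z\subseteq W-f$ and $f$ was kept, so Lemma~\ref{basic} gives $\lambda_e(Z)\geq\lambda_e(W-f)>\lambda_e(W)=\lambda_e(Y)$.
\end{proof}

\begin{Lemma}\label{learn}
For any integer $k\geq0$, at most $4n(k+1)$ evaluations of $\lambda$ suffice either to find every value of $\lambda_e$ or to find more than $k$ sets that are $e$-critical.
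\end{Lemma}
\begin{proof}
We keep a list, initially empty, of distinct $e$-critical sets together with their values under $\lambda_e$. Say that $X\subseteq E-e$ is {\em settled} if there are listed sets $Y\subseteq X$ and $Z\subseteq X'$ with $\lambda_e(Y)+\lambda_e(Z)=0$. This can be checked from the list without any evaluations. If $X$ is settled then we know $\lambda_e(X)$, because by Lemma~\ref{basic}
\[\lambda_e(Y)\geq\lambda_e(X)=-\lambda_e(X')\geq-\lambda_e(Z)=\lambda_e(Y).\]

If some $X$ is not settled, apply Lemma~\ref{shrink} to both $X$ and $X'$ and put the resulting sets on the list. This costs at most $4n$ evaluations. Their values sum to $\lambda_e(X)+\lambda_e(X')=0$, so $X$ is now settled, and hence the list has grown. After at most $k+1$ such steps, either every set is settled or the list has more than $k$ members.
\end{proof}

\section{Counting the Critical Sets}

Let $G$ be a graph with edge set $E$, let $\gamma=\gamma_G$, and let $e\in E$. For $A,X\subseteq E-e$ put
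\[\phi_A(X)=[A\cap X=\emptyset]-[A\subseteq X],\]
where a bracket is $1$ if the statement in it is true and $0$ otherwise. When $e$ is added to $X$, an end $v$ of $e$ enters $V(X)$ exactly when $X$ misses $S_v-e$, and it leaves $V(E-X)$ exactly when $X$ contains $S_v-e$. No other vertex is affected. So, summing over the one or two ends $v$ of $e$, we have
\begin{equation}\label{increment}
\gamma_e(X)=\sum_v\phi_{S_v-e}(X).
\end{equation}

\begin{definition}
A subset of $E-e$ is {\em $e$-controlled} if it is a union of sets $Y_v\subseteq S_v-e$, one for each end $v$ of $e$, where each $Y_v$ either equals $S_v-e$ or has at most one element.
\end{definition}

There are at most $n+1$ choices for each $Y_v$, so at most $(n+1)^2$ sets are $e$-controlled.

\begin{Lemma}\label{controlled}
Every $X\subseteq E-e$ has an $e$-controlled subset $Y$ with $\gamma_e(Y)=\gamma_e(X)$. In particular, at most $(n+1)^2$ sets are $e$-critical for $\gamma$.
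\end{Lemma}
\begin{proof}
For each end $v$ of $e$, take $Y_v=S_v-e$ if $X$ contains this set. Otherwise let $Y_v$ consist of one edge of $X\cap S_v$, or be empty if there is none. The union $Y$ of the sets $Y_v$ is a subset of $X$. It meets $S_v-e$ exactly when $X$ does, and contains $S_v-e$ exactly when $X$ does. So $\gamma_e(Y)=\gamma_e(X)$ by \eqref{increment}. If $X$ is $e$-critical, this forces $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{learn} to each $e\in E$ with $k=(n+1)^2$. This takes at most
\[p(n)=4n^2\bigl((n+1)^2+1\bigr)\]
evaluations. If for some $e$ we find more than $k$ sets that are $e$-critical, then $\lambda$ is not graphic by Lemma~\ref{controlled}. Otherwise we know every $\lambda_e$, and so we know $\lambda$. With no further evaluations, we compare it with $\gamma_G$ for each of the finitely many graphs $G$ with edge set $E$ and vertices in $\{1,\ldots,2n\}$.
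\end{proof}

\section{Building a Graph in Polynomial Time}

The proof of Theorem~\ref{main} is now complete. For the reader who is also interested in running time, we show that \eqref{increment} gives a direct way to carry out the two-stage method of \cite{BJ}. The idea of growing a graph from a single star comes from line graph algorithms such as that of Roussopoulos \cite{Roussopoulos}. We count each evaluation of $\lambda$, and each addition, subtraction or comparison of values, as one step.

\begin{Theorem}
In polynomially many steps we can decide whether $\lambda$ is graphic and, if it is, find a graph whose connectivity function is $\lambda$.
\end{Theorem}
\begin{proof}
To test a proposed graph with connectivity function $\gamma$, we check, as in \cite{BJ}, that $\lambda_e$ and $\gamma_e$ agree on the $e$-controlled sets for every $e$. If they do then, with $X$ and $Y$ as in Lemma~\ref{controlled},
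\[\lambda_e(X)\leq\lambda_e(Y)=\gamma_e(Y)=\gamma_e(X).\]
Replacing $X$ by $(E-e)-X$ changes the sign of both sides, so equality holds and $\lambda=\gamma$. It is therefore enough to find a suitable graph in polynomial time under the assumption that $\lambda=\gamma_G$ for some unknown $G$. On an arbitrary input we reject if this search fails, exceeds its time bound, or returns a graph that fails the test.

Replacing a loop by an edge from its end to a new vertex does not change $\gamma_G$, so we may take $G$ to be loopless. For $f\in E-e$, observe that
\begin{equation}\label{detect}
\phi_A(\emptyset)-\phi_A(\{f\})\text{ is positive if $f\in A$, and is zero otherwise.}
\end{equation}
By \eqref{increment} and \eqref{detect}, distinct edges $e$ and $f$ share an end exactly when $\lambda_e(\emptyset)>\lambda_e(\{f\})$. So we can find the edge sets of the components of $G$. On each of these, $\lambda$ restricts to the connectivity function of the component. Components with one edge are trivial, so we may assume that $G$ is connected and $n\geq2$.

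If $e=uv$ and we know $S_u$, then we can evaluate $\phi_{S_v-e}=\lambda_e-\phi_{S_u-e}$, and so find $S_v$ by \eqref{detect}. Starting from one star, we repeat this as long as some edge has just one of its ends accounted for. Since $G$ is connected, we obtain $G$ after at most $n$ repetitions.

It remains to find one star. Fix an edge $e$. We have $\lambda_e(E-e)=-\lambda(\{e\})<0$, so by deleting elements greedily, as in Lemma~\ref{shrink}, we can find a minimal set $X$ with $\lambda_e(X)<0$. In \eqref{increment}, one end $u$ of $e$ contributes $-1$ and the other end $v$ contributes at most $0$. Thus $\emptyset\neq S_u-e\subseteq X$, and either $S_v-e$ is empty or it contains some $f\in X$. In the first case $S_u-e$ has negative increment, and in the second $(S_u-e)\cup f$ does. By minimality that set is $X$. So $S_u$ is one of the at most $n$ sets obtained from $X\cup e$ by deleting at most one element of $X$. We try each as the starting star, abandon it if $n$ repetitions do not yield a graph on $E$, and otherwise test the graph obtained. At least one of these graphs passes the test.
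\end{proof}

\end{document}
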